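\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\Large Non-existence of invariant densities for fractional Gaussian fields\\ under the nonlinear wave equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
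The Gaussian measures $\mu_s$ with Cameron--Martin space $H^{s+1}\times H^s$, $s>5/2$, are known to be quasi-invariant under the defocusing cubic and quintic wave equations on $\T^3$. We ask whether they can be reweighted into invariant measures. For every $s>5/2$, we prove that no invariant probability measure has a density of Gaussian Sobolev regularity with respect to $\mu_s$. The proof follows waves of frequency $N$ up to times of order $N$, and compares their scattering with a reciprocity identity that such a measure must satisfy. We also show that after a generic perturbation of the variances by factors $1+o(1)$, the Gaussian measure remains quasi-invariant but admits no invariant density of any regularity.
\end{abstract}

\section{Introduction}
\subsection{Statement of results}
We study real solutions on $\T^3=(\R/2\pi\Z)^3$ of the defocusing nonlinear wave equation
\begin{equation}\label{NLW}
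\begin{cases}\partial_tu=v,\\ \partial_tv=\Delta u-u^k,\end{cases}\qquad k\in\{3,5\}.
\end{equation}
Lebesgue measure on $\T^3$ is normalized to have mass one. The conserved energy of $\vec u=(u,v)$ is
\[
E(\vec u)=\frac12\int_{\T^3}(|\nabla u|^2+v^2)\dd x+\frac1{k+1}\int_{\T^3}u^{k+1}\dd x .
\]
Throughout the paper we fix
\[
s>\tfrac52,\qquad \eta=\tfrac1{100}\min(1,s-\tfrac52),\qquad \sigma=s-\tfrac12-\eta .
\]
The system has a global flow $\Phi(t)$ on $\vec H^\sigma=H^\sigma\times H^{\sigma-1}$. Let $\mu_s$ be the law on this space of
\begin{equation}\label{series}
u^\omega(x)=\sum_{n\in\Z^3}\frac{g_n}{\jb n^{s+1}}e^{in\cdot x},\qquad v^\omega(x)=\sum_{n\in\Z^3}\frac{h_n}{\jb n^{s}}e^{in\cdot x}.
\end{equation}
Here $\jb n=(1+|n|^2)^{1/2}$, and $g_n,h_n$ are standard complex Gaussians, independent apart from the relations $g_{-n}=\bar g_n$, $h_{-n}=\bar h_n$ (so $g_0,h_0$ are standard real Gaussians). Equivalently, the coordinates
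\[
z_n=\tfrac1{\sqrt2}\jb n^s\big(\jb n\widehat u_n+i\widehat v_n\big),\qquad n\in\Z^3,
\]
are independent standard complex Gaussians under $\mu_s$.

Sosoe, Trenberth and Xian \cite{STX} proved that $\mu_s$ is quasi-invariant: $\Phi(t)_*\mu_s$ is equivalent to $\mu_s$ for every $t$. The simplest explanation for this would be an invariant measure $f\mu_s$ with $f>0$. Our results concern the existence of such a density $f$, which we allow to vanish.

\begin{definition}\label{def:reg}
The density $f$ of a probability measure $\rho=f\mu_s$ is \emph{regular} if, for some $p>1$, we have $f\in L^p(\mu_s)$ and there is $\xi=(\xi_n)\in L^p(\rho;\ell^2(\Z^3))$ such that
\begin{equation}\label{ibp}
\int\partial_{\bar z_n}G\dd\rho=\int(z_n-\xi_n)\,G\dd\rho
\end{equation}
whenever $|n|\le K<\infty$ and $G$ is a smooth compactly supported function of $(z_m)_{|m|\le K}$.
\end{definition}

The identity \eqref{ibp} says that $\partial_{\bar z_n}f=\xi_nf$ weakly, so $\xi$ is the Malliavin gradient of $\log f$. Any density in $L^p$, $p>1$, with finite Fisher information is regular. So is any Gibbs-type weight $Z^{-1}e^{-\mathcal R}\in L^p(\mu_s)$ for which $\mathcal R$ and its gradient have all moments.

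\begin{theorem}\label{thm:main}
Let $s>\frac52$ and $k\in\{3,5\}$. No probability measure invariant under the flow of \eqref{NLW} has a regular density with respect to $\mu_s$.
\end{theorem}

The regularity assumption can be dropped if the variances are slightly perturbed. Let $X$ be the Banach space of real even sequences $\theta=(\theta_n)_{n\in\Z^3}$ tending to zero for which
\[
\|\theta\|_X=\sup_n|\theta_n|+\Big(\sum_n\jb n^{-2}\theta_n^2\Big)^{1/2}<\infty .
\]
Let $\mu_{s,\theta}$ be obtained by multiplying $g_n$ and $h_n$ in \eqref{series} by $e^{\theta_n/2}$. This is a translation invariant Gaussian measure with the same Cameron--Martin space as $\mu_s=\mu_{s,0}$.

\begin{theorem}\label{thm:generic}
Let $s>\frac52$ and $k\in\{3,5\}$.
\begin{enumerate}[(i)]
\item For every $\theta\in X$, the measure $\mu_{s,\theta}$ is quasi-invariant under the flow of \eqref{NLW}.
\item There is a dense $G_\delta$ set $\mathcal G\subset X$ such that, for $\theta\in\mathcal G$, no invariant probability measure is absolutely continuous with respect to $\mu_{s,\theta}$.
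\end{enumerate}
\end{theorem}

The set $\mathcal G$ is explicit; see Section \ref{sec:generic}. For these measures, equivalence at each fixed time is accompanied by singularity in the long time limit. We normalize the total variation distance so that mutually singular measures are at distance one.

\begin{corollary}\label{cor}
If $\theta\in\mathcal G$, then
\[
\lim_{T\to\infty}\frac1T\int_0^T\|\Phi(t)_*\mu_{s,\theta}-\mu_{s,\theta}\|_{TV}\dd t=1 .
\]
\end{corollary}

We expect the conclusion of Theorem \ref{thm:generic}(ii) to hold for $\theta=0$ as well, but we have not proved this. For $\mu_s$ itself, invariant densities that are not regular are not excluded here.

\subsection{Motivation and previous literature}
Tzvetkov \cite{T} began the study of quasi-invariant Gaussian measures for Hamiltonian PDEs. Wave equations were treated by Oh and Tzvetkov \cite{OT} in two dimensions and by Gunaratnam, Oh, Tzvetkov and Weber \cite{GOTW} in three. Fractional $s$ and higher powers were reached in \cite{STX}. Among the motivations listed in \cite{STX} is the question of invariant measures on spaces more regular than the support of the Gibbs measure. Oh and Tzvetkov \cite[Section 1.3]{OT} ask, in their setting, about compactness in time and time averages of the transported densities.

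For integrable equations, higher conservation laws produce invariant weighted Gaussian measures of high regularity. This was shown by Zhidkov \cite{Z} for KdV and the cubic Schr\"odinger equation, and by Tzvetkov, Visciglia and Deng \cite{TV,DTV} for the Benjamin--Ono equation. The proofs in \cite{OT,GOTW,STX} use a weight of similar form, built from a modified energy that is not conserved. Theorem \ref{thm:main} shows that no regular correction of that weight is invariant. It is thus a measure theoretic counterpart of Poincar\'e's theorem on the non-existence of additional integrals \cite{P}. Invariant measures on higher Sobolev spaces have been obtained by other means, for instance by Sy \cite{Sy} for the cubic Klein--Gordon equation, but they are not known to be absolutely continuous with respect to a Gaussian measure.

The negative results that we know of in the literature concern the failure of quasi-invariance at finite times. It fails without dispersion \cite{OST,STX}, for the Szeg\H o equation at low regularity \cite{CT}, and for Schr\"odinger equations in high dimension \cite{C}. In the present setting quasi-invariance holds, and the obstruction appears only as $t\to\infty$.

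\paragraph{This paper's contributions.}
\begin{enumerate}
\item For $\mu_s$, the effect we detect at frequency $N$ becomes visible only after a time of order $N$. Nearby solutions may separate exponentially, so over such times the low modes may depend strongly on the high ones. Our estimates assume no independence between them. They rely on a large sieve inequality that holds for every path of the low modes at once.
\item We show that an invariant measure with regular density satisfies a reciprocity identity between different times. The idea comes from the fluctuation--dissipation theorem \cite{Kubo} and the classical KMS condition \cite{GV,AS} for Gibbs states. We apply it to a hypothetical invariant measure and obtain a contradiction.
\item We prove that, under any absolutely continuous invariant measure, the potential $ku^{k-1}$ oscillates at space-time frequencies capable of scattering high frequency waves.
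\end{enumerate}
The proof of Theorem \ref{thm:generic}(i) adapts the method of \cite{T,OT,PTV,STX} to non-smooth multipliers. Quadratic statistics were used in \cite{CT} to prove singularity; the one in Section \ref{sec:generic} is of a different form.

\subsection{Outline of proof of Theorem \ref{thm:main}}
Put $J=(1-\Delta)^{1/2}$ and $F(u)=u^k-u$, so that \eqref{NLW} reads $\partial_t^2u+J^2u+F(u)=0$. Waves of high frequency see the rest of the solution as the potential
\[
V=F'(u)=\sum_\ell V_\ell(t)e^{i\ell\cdot x}.
\]
The coefficient $V_\ell$ moves amplitude from the mode $n-\ell$ to the mode $n$ when it oscillates at the time frequency
\[
\omega_{n,\ell}=\jb n-\jb{n-\ell}.
\]
Given $N,T,\ell$ and $\alpha>0$, we write
\[
\Lambda=\{n\in\Z^3:\ N\le|n|\le2N,\ \omega_{n,\ell}\ge\alpha\},\qquad \widetilde b(\omega)=\int_0^Tb(t)e^{it\omega}\dd t .
\]
For a function $A$ on phase space, $A(t)$ means $A\circ\Phi(t)$. A measure has \emph{bounded energy} if it is carried by $\{E\le R\}$ for some $R$. The first step is to show that the relevant oscillations are present.

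\begin{proposition}\label{prop:spec}
Let $\theta\in X$, and let $\rho\ll\mu_{s,\theta}$ be an invariant probability measure with bounded energy. There are $\ell\in\Z^3$ with odd first coordinate and $\alpha,c_0>0$ such that
\[
\E_\rho\sum_{n\in\Lambda}|\widetilde V_\ell(\omega_{n,\ell})|^2\ge c_0N^3T\qquad\text{whenever } c_0^{-1}\le T\le c_0N .
\]
\end{proposition}

We call \emph{polynomial} a polynomial in finitely many of the $z_m,\bar z_m$. For a polynomial $a$, we measure the transfer from $n-\ell$ to $n$ by
\begin{equation}\label{Tn}
\cT_n=\E_\rho\big[z_n(T)\,\overline{z_{n-\ell}(0)}\ \overline{\psi_n}\,\big],\qquad \psi_n=\widetilde a(\omega_{n,\ell}).
\end{equation}
The equation gives a lower bound for this quantity, and reciprocity gives an upper bound.

\begin{proposition}\label{prop:lower}
Let $\rho=f\mu_s$ be an invariant probability measure with bounded energy, with $f\in L^p(\mu_s)$ for some $p>1$. There are $\ell\ne0$, $\alpha>0$, a polynomial $a$ and $c\in(0,1]$ such that, with $T=cN$,
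\[
\liminf_{N\to\infty}N^{-3}\sum_{n\in\Lambda}|\cT_n|>0 .
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
Let $\rho=f\mu_s$ be an invariant probability measure with bounded energy and regular density. For all $\ell\neq0$, $\alpha>0$, polynomials $a$ and $c\in(0,1]$, we have, with $T=cN$,
\[
\lim_{N\to\infty}N^{-3}\sum_{n\in\Lambda}|\cT_n|=0 .
\]
\end{proposition}

\paragraph{Finishing the proof of Theorem \ref{thm:main}.}
Suppose that an invariant measure with regular density exists. By Lemma \ref{lem:cutoff} below, there is one with bounded energy. For that measure, Propositions \ref{prop:lower} and \ref{prop:upper} contradict each other. \qed

\section{Basic estimates}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $N$ and $T$. The parameter $N$ is always large. An unmarked norm is the norm of $\ell^2(\Z^3)$ or the operator norm on it, and $\pi_K$ is the projection onto frequencies $|n|\le K$.

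\subsection{Bounds for the flow}
The following standard facts are reviewed in Appendix \ref{app}.

\begin{lemma}\label{lem:flow}
The maps $\Phi(t)$ are smooth on $\vec H^\sigma$. For each $R$ there is $C$ such that, if $E(\vec u),E(\vec u')\le R$, then
\begin{gather*}
\|\Phi(t)\vec u\|_{\vec H^\sigma}\le Ce^{C|t|}\|\vec u\|_{\vec H^\sigma},\qquad \|D\Phi(t)(\vec u)\|_{\vec H^1\to\vec H^1}\le Ce^{C|t|},\\
\|\Phi(t)\vec u-\Phi(t)\vec u'\|_{\vec H^1}\le Ce^{C|t|}\|\vec u-\vec u'\|_{\vec H^1}.
\end{gather*}
\end{lemma}

A subset of $\vec H^\sigma$ has bounded energy exactly when it is bounded in $\vec H^1$. Since $H^1\subset L^6$, on such a set the functions $V_\ell$ are bounded and Lipschitz in the $H^1$ norm, uniformly in $\ell$.

Let $\cM(t)$ denote $C(1+\|\Phi(t)\vec u\|_{\vec H^\sigma})^{2k}$, where $C=C(s,k)$ may change from line to line. As $\sigma\ge2+99\eta$, Sobolev product estimates and Cauchy--Schwarz give
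\begin{equation}\label{basic}
\begin{gathered}
\|V\|_{H^\sigma}+\sum_\ell|V_\ell|\le\cM,\qquad \sum_{|\ell|\le N}\big(|\ell||V_\ell|+|\partial_tV_\ell|\big)\le N^{\frac12-3\eta}\cM,\\
\|z\|_{\ell^2(|n|\le20N)}\le N^{\frac32+\eta}\cM .
\end{gathered}
\end{equation}

\subsection{Lattice points and the large sieve}
Let $\cA=\{n\in\Z^3:N/8\le|n|\le16N\}$ and $1\le T\le N$.

\begin{lemma}\label{lem:count}
\begin{enumerate}[(i)]
\item If $0<|\ell|\le N/16$ and $I$ is an interval of length $1/T$, then $\#\{n\in\cA:\omega_{n,\ell}\in I\}\lesssim N^3/T$, uniformly in $\ell$ and $I$.
\item Fix $\ell\ne0$ and $\alpha>0$. There is $c_0>0$ such that, if $c_0^{-1}\le T\le c_0N$ and $2\alpha\le\nu\le|\ell|-\alpha$, then $\#\{n\in\Lambda:|\omega_{n,\ell}-\nu|\le1/T\}\ge c_0N^3/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Within distance one of $\cA$, the function $\omega(x)=\jb x-\jb{x-\ell}$ has gradient $O(|\ell|/N)$. On the sphere $|x|=r$ it depends only on $y=x\cdot\ell/(r|\ell|)$, which is uniformly distributed in $[-1,1]$, and
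\[
\partial_y\omega=r|\ell|/\jb{x-\ell}\sim|\ell| .
\]
The unit cubes centered at the points counted in (i) therefore lie in a set of volume $\lesssim N^3|\ell|^{-1}(T^{-1}+|\ell|/N)\lesssim N^3/T$.

For fixed $\ell$, the range of $\omega$ on the sphere tends to $[-|\ell|,|\ell|]$ as $r\to\infty$. Hence the set
\[
\{N+1\le|x|\le2N-1,\ |\omega(x)-\nu|\le1/(2T)\}
\]
has volume $\gtrsim N^3/T$. If $c_0$ is small, a lattice point nearest to any point of this set is counted in (ii).
\end{proof}

Define
\[
Y=\frac T{N^3}\max_{\substack{0<|\ell|\le N/16\\ j\in\Z}}\ \sum_{\substack{n\in\cA\\ j\le T\omega_{n,\ell}<j+1}}\big(|z_n|^2+|z_{n-\ell}|^2\big).
\]

\begin{lemma}\label{lem:sieve}
Every moment of $Y$ under $\mu_s$ is bounded uniformly in $N$ and $T$. For all $z$, all $0<|\ell|\le N/16$ and all $b\in L^2(0,T)$,
\begin{align}
\sum_{n\in\cA}|\widetilde b(\omega_{n,\ell})|^2&\lesssim N^3\|b\|_{L^2(0,T)}^2,\label{sieve0}\\
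\sum_{n\in\cA}|\widetilde b(\omega_{n,\ell})|^2\big(|z_n|^2+|z_{n-\ell}|^2\big)&\lesssim YN^3\|b\|_{L^2(0,T)}^2.\label{sieve}
\end{align}
In particular, $b$ may depend on $z$ in an arbitrary way.
\end{lemma}
\begin{proof}
There are $O(N^5)$ nonempty sums in the definition of $Y$. Each is made of two sums of at most $CN^3/T$ independent standard exponential variables. Since $N^3/T\ge N^2$, Chernoff's bound gives $\mu_s(Y>y)\lesssim N^5e^{-yN^2/8}$ for $y\ge y_0$. This proves the first claim.

For the rest we use Gallagher's argument \cite{Gal}. If $I_j=[j/T,(j+1)/T]$, then
\[
\sum_j\sup_{I_j}|\widetilde b|^2\lesssim T\int_\R|\widetilde b|^2+T^{-1}\int_\R|\partial_\omega\widetilde b|^2\lesssim T\|b\|_{L^2(0,T)}^2
\]
by Plancherel. Now group the points $n$ according to the interval containing $\omega_{n,\ell}$, and use Lemma \ref{lem:count}(i) or the definition of $Y$.
\end{proof}

\subsection{Wiener chaos and hypercontractivity}
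A polynomial $P$ of degree at most two in Gaussian variables satisfies $\|P\|_{L^q}\le q\|P\|_{L^2}$ for $q\ge2$; see \cite{J}. Let $\mu=\mu_{s,\theta}$, let $j,j'\in\Z^3$, and let $|c_n|\le1$ be deterministic. By orthogonality of the summands,
\begin{equation}\label{chaos}
\Big\|\sum_{n\in\Lambda}c_n\big(z_{n+j}\bar z_{n+j'}-\E_\mu[z_{n+j}\bar z_{n+j'}]\big)\Big\|_{L^q(\mu)}\lesssim qN^{3/2}.
\end{equation}
The expectation inside equals $e^{\theta_{n+j}}$ if $j=j'$, and vanishes otherwise.

\subsection{The equation for high frequencies}
Fix a smooth radial function $\chi$ equal to one on $\{\frac12\le|x|\le4\}$ and supported in $\{\frac14\le|x|\le8\}$. Put $\chi_n=\chi(n/N)$ and $\gamma_n=\jb n^{-1/2}\mathbf 1_\cA(n)$. On sequences, $J$ acts as multiplication by $\jb n$. Define
\[
(W(t)y)_n=\frac12\sum_{|\ell|\le N/16}\gamma_n\gamma_{n-\ell}V_\ell(t)\,y_{n-\ell}.
\]
This operator is self-adjoint, and $\|W\|\le\cM/N$.

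\begin{lemma}\label{lem:high}
For each solution in $\vec H^\sigma$ there is a $C^1$ curve $\zeta(t)\in\ell^2(\cA)$ such that
\[
\|\zeta(t)-\chi z(t)\|+\|i\partial_t\zeta-(J+W)\zeta\|\le N^{-\eta}\cM(t).
\]
\end{lemma}
\begin{proof}
Let $U_n=2^{-1/2}\chi_n\jb n^s\widehat u_n$. Then $\chi z=JU+i\partial_tU$ and $\|U\|\lesssim N^{1/2+\eta}\|u\|_{H^\sigma}$. Write $V^N=\pi_{N/16}V$, and let $V^N*$ denote convolution with its Fourier coefficients. We claim that
\begin{equation}\label{Ueq}
\partial_t^2U+J^2U+V^N*U=r,\qquad\|r\|\le N^{-\eta}\cM .
\end{equation}

Split $u=u^\flat+u^\sharp$ with $u^\flat=\pi_{N/(100k)}u$. We have $\|u^\sharp\|_{L^2}\lesssim N^{-\sigma}\|u\|_{H^\sigma}$ and $\|u^\sharp\|_{L^\infty}\lesssim N^{3/2-\sigma}\|u\|_{H^\sigma}$. Moreover $V^N-F'(u^\flat)=\pi_{N/16}(F'(u)-F'(u^\flat))$. Taylor's formula therefore gives
\[
\|F(u)-F(u^\flat)-V^Nu^\sharp\|_{L^2}\le N^{\frac32-2\sigma}\cM .
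\]
Both $F(u^\flat)$ and $V^Nu^\flat$ have frequencies below $N/4$. So in the equation for $U$ we may replace $F(u)$ by $V^Nu$, at a cost $N^{s+3/2-2\sigma}\cM\le N^{-\eta}\cM$.

Next, for $|\ell|\le N/16$ the difference $\chi_n\jb n^s-\chi_{n-\ell}\jb{n-\ell}^s$ is $O(|\ell|N^{s-1})$ and vanishes unless $|n-\ell|\sim N$. By \eqref{basic}, commuting the multiplier with $V^N$ costs $N^{-1}N^{1/2-3\eta}N^{1/2+\eta}\cM$. This proves \eqref{Ueq}.

Set $\zeta=(J+W)U+i\partial_tU$. Then $\zeta-\chi z=WU$, and
\[
i\partial_t\zeta-(J+W)\zeta=i(\partial_tW)U-W^2U-r+\big[V^N*U-(JW+WJ)U\big].
\]
If $\chi_{n-\ell}\ne0$ and $|\ell|\le N/16$, then $\frac12\gamma_n\gamma_{n-\ell}(\jb n+\jb{n-\ell})=1+O(|\ell|/N)$. Hence all these terms are bounded by $N^{-\eta}\cM$, again by \eqref{basic}.
\end{proof}

\section{The spectrum of the potential}
In this section we prove Proposition \ref{prop:spec}. Write $\mu=\mu_{s,\theta}$ and $\rho=f\mu$, with $E\le R$ almost surely. Under $\rho$, the process $V_\ell(t)$ is continuous, stationary and bounded by $C(R)$. Bochner's theorem provides a measure $\kappa_\ell$ on $\R$, of mass at most $C(R)^2$, such that
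\begin{equation}\label{bochner}
\E_\rho\Big|\int\varphi(t)V_\ell(t)\dd t\Big|^2=\int_\R\Big|\int\varphi(t)e^{-it\nu}\dd t\Big|^2\kappa_\ell(\mathrm d\nu),\qquad\varphi\in L^1(\R).
\end{equation}

\begin{lemma}\label{lem:nondeg}
There is $\ell$ with odd first coordinate such that $\kappa_\ell((0,|\ell|))>0$.
\end{lemma}
\begin{proof}
Suppose not. For a large integer $M$, put
\[
n=(2M+1,0,0),\qquad n'=(0,M,0),\qquad \ell=n-n',\qquad \nu=\jb n-\jb{n'}.
\]
Then $\nu/M\to1$ and $|\ell|/M\to\sqrt5$. Fix a nonzero, nonnegative $\varphi\in C_c^\infty(0,1)$ and define
\[
G_M(\vec u)=\int\varphi(t)e^{it\nu}V_\ell(t)\dd t .
\]
The support of $\kappa_\ell$ is at distance at least $M/2$ from $\nu$. By \eqref{bochner}, $\E_\rho|G_M|^2$ decays faster than any power of $M$. We contradict this by computing a second derivative of $G_M$.

Let $\vec e$ be the datum with $z_n=1$ and all other coordinates zero, and define $\vec e\,'$ likewise with $n'$. Both tend to zero in $\vec H^\sigma$. Put $\varepsilon=M^{-s-1}$. The estimates below are uniform for $0\le t\le1$ and for $\vec u$ in a bounded subset of $\vec H^\sigma$.

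Let $w$ solve $(\partial_t^2+J^2+V)w=0$ with datum $\vec e$, and let
\[
w_0=\sqrt2\jb n^{-s-1}\cos(n\cdot x-\jb nt)
\]
be the corresponding solution without potential. The source $Vw_0$ is $O(\varepsilon)$ in $L^2$ and $O(\varepsilon/M)$ in $H^{-1}$. By energy estimates, $w-w_0$ is $O(\varepsilon)$ in $H^1$ and $O(\varepsilon/M)$ in $L^2$. In particular $w=O(\varepsilon)$ in $L^4$. The same holds for the solutions $w',w_0'$ with datum $\vec e\,'$. The second variation $w''$ has zero data and solves
\[
(\partial_t^2+J^2+V)w''=-F''(u)ww',
\]
so it is $O(\varepsilon^2)$ in $H^1$. Now
\[
D^2G_M(\vec u)[\vec e,\vec e\,']=\iint\varphi(t)e^{i(t\nu-\ell\cdot x)}\big(F'''(u)ww'+F''(u)w''\big)\dd x\dd t .
\]
The term with $w''$ is $O(\varepsilon^2/M)$, as is the error made in replacing $ww'$ by $w_0w_0'$. Of the four exponentials in $w_0w_0'$, one cancels $e^{i(t\nu-\ell\cdot x)}$. The other three leave a spatial frequency of size at least $M$. Thus
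\begin{equation}\label{hess}
D^2G_M(\vec u)[\vec e,\vec e\,']=\frac{b(\vec u)+O(1/M)}{2\jb n^{s+1}\jb{n'}^{s+1}},\qquad b(\vec u)=\iint\varphi(t)F'''(u)\dd x\dd t .
\end{equation}
Since $F'''(u)$ equals $6$ or $60u^2$, the continuous function $b$ is positive except possibly at $\vec u=0$.

Choose a compact set $A\not\ni0$ with $\mu(A)>0$ on which $f$ is bounded below by a positive constant. Let $A_M=\{\vec u\in A:|G_M(\vec u)|\le M^{-2s-3}\}$. Then $\mu(A\setminus A_M)\to0$ by Chebyshev's inequality.

Let $\vec d$ be one of $\vec e$, $\vec e\,'$, $\vec e+\vec e\,'$. The Cameron--Martin formula gives $\mu(B-\vec d)\le C\mu(B)^{1/2}$ for all Borel sets $B$, uniformly in $M$. A fixed cylinder set is unchanged by these shifts when $M$ is large. Approximating $A$ by cylinder sets, we find $\mu(A\triangle(A_M-\vec d))\to0$. So for large $M$ there is $\vec u$ such that $\vec u$, $\vec u+\vec e$, $\vec u+\vec e\,'$ and $\vec u+\vec e+\vec e\,'$ all lie in $A_M$.

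The mixed second difference of $G_M$ at these four points has modulus at most $4M^{-2s-3}$. But $b$ is bounded below by a positive constant near $A$, so by \eqref{hess} its real part is $\gtrsim M^{-2s-2}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
Take $\ell$ from Lemma \ref{lem:nondeg}, and $\alpha>0$ such that $I=[2\alpha,|\ell|-\alpha]$ has positive $\kappa_\ell$-measure. If $|\omega-\nu|\le1/T$, then $|\int_0^Te^{it(\omega-\nu)}\dd t|\ge T/2$. By \eqref{bochner} and Lemma \ref{lem:count}(ii),
\[
\E_\rho\sum_{n\in\Lambda}|\widetilde V_\ell(\omega_{n,\ell})|^2\ge\frac{T^2}4\int_I\#\{n\in\Lambda:|\omega_{n,\ell}-\nu|\le1/T\}\,\kappa_\ell(\mathrm d\nu)\gtrsim N^3T.\qedhere
\]
\end{proof}

\section{Transition estimate for times of order $N$}
We now prove Proposition \ref{prop:lower}. Take $\ell,\alpha,c_0$ from Proposition \ref{prop:spec}. Let $T=cN$ with $0<c\le\min(c_0,1)$, and let $a$ be the $\ell$-th Fourier coefficient of $F'(\pi_Ku)$. On the support of $\rho$ the polynomial $a$ is bounded uniformly in $K$, and $a\to V_\ell$ in $L^2(\rho)$ as $K\to\infty$. The implicit constants in this section depend on neither $c$ nor $K$.

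We write $z=z(0)$, and $\|\cdot\|_q$ for the norm of $L^q(\rho;\ell^2)$. Since $f\in L^p(\mu_s)$, H\"older's inequality shows that $Y$ and $\cM(0)$ have all moments under $\rho$, and that \eqref{chaos} holds under $\rho$ with constants depending on $q$. By invariance, $\cM(t)$ has the same law as $\cM(0)$.

\subsection{First order expansion}
The diagonal part of $W$ only rotates phases, and we remove it exactly. Put
\[
m(t)=\frac12\int_0^tV_0(t')\dd t',\qquad\phi_n(t)=t\jb n+m(t)\gamma_n^2,\qquad y_n=e^{i\phi_n}\zeta_n .
\]
The energy bound gives $|m(t)|\lesssim T$ on $[0,T]$. By Lemma \ref{lem:high},
\[
i\partial_ty=W'y+r,\qquad\|r\|\le N^{-\eta}\cM(t).
\]
Here $W'$ is self-adjoint, $\|W'\|\le\cM(t)/N$, and its entries are
\[
W'_{n,n-j}=\tfrac12\gamma_n\gamma_{n-j}V_je^{i(\phi_n-\phi_{n-j})},\qquad0<|j|\le N/16 .
\]
For $n,n-j\in\cA$ we have $\phi_n-\phi_{n-j}=t\omega_{n,j}+O(|j|/N)$. Define
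\begin{equation}\label{y1}
y^1_n(t)=-\frac i2\sum_{0<|j|\le N/16}\gamma_n\gamma_{n-j}\chi_{n-j}z_{n-j}\int_0^tV_j(t')e^{it'\omega_{n,j}}\dd t' .
\end{equation}

\begin{lemma}\label{lem:expand}
For $n\in\Lambda$ we have $e^{i\phi_n(T)}z_n(T)=z_n+y_n^1(T)+e_n$, where
\[
\|y^1(T)\|_2\lesssim(NT)^{1/2},\qquad\|e\|_2\lesssim c\,(NT)^{1/2}+N^{1-\eta}.
\]
\end{lemma}
\begin{proof}
Apply \eqref{sieve} with $b=V_j\mathbf 1_{[0,t]}$ to each term of \eqref{y1}. This gives
\[
\|y^1(t)\|\lesssim(YN)^{1/2}\sum_j\|V_j\|_{L^2(0,T)}\lesssim(YN)^{1/2}\|V\|_{L^2(0,T;H^\sigma)} .
\]
Hence $\|y^1(t)\|_4\lesssim(NT)^{1/2}$ for $0\le t\le T$. Moreover $i\partial_ty^1=W'(\chi z)+r'$, where by \eqref{basic}
\[
\|r'(t)\|\lesssim N^{-2}\sum_{|j|\le N}|j||V_j(t)|\,\|\chi z\|\le N^{-\eta}\cM(t)\cM(0).
\]
The difference $d=y-\chi z-y^1$ solves $i\partial_td=W'd+W'y^1+r-r'$. As $W'$ is self-adjoint,
\[
\|d(T)\|\le\|d(0)\|+\int_0^T\Big(\frac{\cM(t)}N\|y^1(t)\|+\|r\|+\|r'\|\Big)\dd t .
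\]
Taking $L^2(\rho)$ norms, we obtain $\|d(T)\|_2\lesssim(T/N)(NT)^{1/2}+N^{1-\eta}$. It remains to replace $\zeta(T)$ by $\chi z(T)$ using Lemma \ref{lem:high}, and to note that $\chi_n=1$ on $\Lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
By Lemma \ref{lem:expand},
\[
S:=\sum_{n\in\Lambda}e^{iT\jb n}\cT_n=\E_\rho\sum_{n\in\Lambda}e^{-im(T)/\jb n}\big(z_n+y^1_n(T)+e_n\big)\bar z_{n-\ell}\bar\psi_n .
\]
By \eqref{sieve}, $\|(\psi_nz_{n-\ell})_{n\in\Lambda}\|_2\lesssim(N^3T)^{1/2}$, and $(NT)^{1/2}(N^3T)^{1/2}=cN^3$. The terms with $e_n$ therefore contribute $O(c^2N^3)+o(N^3)$. In the terms with $y_n^1$ we replace $e^{-im(T)/\jb n}=1+O(c)$ by $1$, at a cost $O(c^2N^3)$.

For the terms with $z_n$, expand the exponential in powers of $m(T)/N$, which is bounded, and write $\psi_n$ as a time integral. By \eqref{chaos}, their contribution is at most
\[
\sum_{i\ge0}\frac{C^{i+1}}{i!}\int_0^T\E_\rho\Big|\sum_{n\in\Lambda}\frac{N^i}{\jb n^i}e^{-it\omega_{n,\ell}}z_n\bar z_{n-\ell}\Big|\dd t\lesssim TN^{3/2}=o(N^3).
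\]
What remains is
\[
-\frac i2\,\E_\rho\int_0^T\!\!\int_0^T\sum_{0<|j|\le N/16}V_j(t)\overline{a(t')}\sum_{n\in\Lambda}\gamma_n\gamma_{n-j}e^{i(t\omega_{n,j}-t'\omega_{n,\ell})}z_{n-j}\bar z_{n-\ell}\dd t\dd t' .
\]
Replace $z_{n-j}\bar z_{n-\ell}$ by its Gaussian mean $\mathbf 1_{j=\ell}$, and let $C_j(t,t')$ be the resulting error in the inner sum. It is $O(N^{1/2})$ in $L^2(\rho)$ by \eqref{chaos}. Since
\begin{equation}\label{CS}
\sum_j|V_j(t)||C_j(t,t')|\le\|V(t)\|_{H^\sigma}\Big(\sum_j\jb j^{-2\sigma}|C_j(t,t')|^2\Big)^{1/2},
\end{equation}
the total error is $O(T^2N^{1/2})=o(N^3)$. We have shown that
\[
S=-\frac i2\,\E_\rho\sum_{n\in\Lambda}\gamma_n\gamma_{n-\ell}\widetilde V_\ell(\omega_{n,\ell})\overline{\widetilde a(\omega_{n,\ell})}+O(c^2N^3)+o(N^3).
\]
On $\Lambda$ we have $1/(3N)\le\gamma_n\gamma_{n-\ell}\le2/N$. Write $a=V_\ell+(a-V_\ell)$, and use Proposition \ref{prop:spec} for the first part and \eqref{sieve0} for the second. This yields
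\[
|S|\ge\Big(\frac{c_0}6-C\|a-V_\ell\|_{L^2(\rho)}-Cc\Big)cN^3-o(N^3).
\]
The bracket is positive when $K$ is large and $c$ is small. \qed

\section{Reciprocity}
\subsection{Integration by parts}
Let $\mathcal C$ be the class of $C^1$ functions $G$ on $\vec H^\sigma$ such that $G$, and each of the derivatives $\partial_{z_n}G$, $\partial_{\bar z_n}G$, is bounded on sets of bounded energy. This class is an algebra and contains $E$. By Lemma \ref{lem:flow}, it contains $A(t)$ for every polynomial $A$ and every $t$.

\begin{lemma}\label{lem:cutoff}
Let $\rho=f\mu_s$ have a regular density.
\begin{enumerate}[(i)]
\item If $\rho$ has bounded energy, then \eqref{ibp} holds for all $G\in\mathcal C$.
\item If $\rho$ is invariant, there is an invariant probability measure with regular density and bounded energy.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $G\in\mathcal C$ vanishes outside a set of bounded energy. Then $G\circ\pi_K$ is a compactly supported $C^1$ function of finitely many coordinates, and \eqref{ibp} holds for it by mollification. Letting $K\to\infty$, we obtain \eqref{ibp} for $G$ by dominated convergence. For (i), apply this to $\phi(E)G$, where $\phi\in C_c^\infty(\R)$ equals one near $[0,R]$.

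For (ii), choose an integer $j>p$ and a nonnegative $\phi\in C_c^\infty(\R)$ such that $\rho'=\phi(E)^j\rho$ is a probability measure. It is invariant. Applying \eqref{ibp} to $\phi(E)^jG$ shows that $\rho'$ satisfies \eqref{ibp} with
\[
\xi'_n=\xi_n+j\frac{\phi'(E)}{\phi(E)}\partial_{\bar z_n}E,\qquad\partial_{\bar z_n}E=\jb n^{-2s}z_n+2^{-1/2}\jb n^{-s-1}\widehat{F(u)}_n .
\]
The sequence $(\partial_{\bar z_n}E)$ is bounded in $\ell^2$ on sets of bounded energy. Since $j>p$, it follows that $\xi'\in L^p(\rho';\ell^2)$.
\end{proof}

For the rest of the section, $\rho$ is as in Proposition \ref{prop:upper}. Put $\lambda_n=\jb n^{2s+1}$ and $\beta_n=z_n-\xi_n$. For a polynomial $A$, define the Hamiltonian vector field $X_A$ and the function $\delta A$ by
\begin{align*}
X_AG&=i\sum_n\lambda_n\big(\partial_{z_n}A\,\partial_{\bar z_n}G-\partial_{\bar z_n}A\,\partial_{z_n}G\big),\\
\delta A&=i\sum_n\lambda_n\big(\beta_n\partial_{z_n}A-\bar\beta_n\partial_{\bar z_n}A\big).
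\end{align*}
The sums are finite, and $\delta A\in L^p(\rho)$. When we integrate by parts using \eqref{ibp} and its conjugate, the second derivatives of $A$ cancel. Hence
\begin{equation}\label{div}
\E_\rho[X_AG]=\E_\rho[G\,\delta A],\qquad G\in\mathcal C .
\end{equation}

\begin{lemma}\label{lem:recip}
For all polynomials $A_1,A_2,A_3$ and all times $t_1,t_2,t_3$,
\[
\E_\rho\big[(\delta A_1)(t_1)A_2(t_2)A_3(t_3)+A_1(t_1)(\delta A_2)(t_2)A_3(t_3)+A_1(t_1)A_2(t_2)(\delta A_3)(t_3)\big]=0 .
\]
\end{lemma}
\begin{proof}
By trilinearity we may take the $A_i$ real. Consider the symplectic form
\[
\Omega(\vec u,\vec u')=\int_{\T^3}(uv'-vu')\dd x=2\operatorname{Im}\sum_n\lambda_n^{-1}\bar z_nz_n' .
\]
For real $A$, the vector $X_A$ has coordinates $-i\lambda_n\partial_{\bar z_n}A$, so that $\mathrm dA(\vec w)=\Omega(X_A,\vec w)$.

Along the solution with datum $\vec u$, let $\vec w_i$ solve the linearized equation and equal $X_{A_i}(\Phi(t_i)\vec u)$ at time $t_i$. The Wronskian $\Omega(\vec w_j(t),\vec w_i(t))$ is independent of $t$. Evaluating it at $t_j$, we find
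\[
b_{ij}:=\big(X_{A_i}[A_j(t_j-t_i)]\big)\circ\Phi(t_i)=\mathrm dA_j(\vec w_i(t_j))=\Omega(\vec w_j,\vec w_i).
\]
Thus $b_{ij}=-b_{ji}$.

Use invariance to shift time by $-t_1$, apply \eqref{div}, and shift back. This gives
\[
\E_\rho[(\delta A_1)(t_1)A_2(t_2)A_3(t_3)]=\E_\rho[b_{12}A_3(t_3)+b_{13}A_2(t_2)].
\]
Adding the two analogous identities, the terms on the right cancel in pairs.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
We have $\delta z_n=i\lambda_n(z_n-\xi_n)$ and $\delta\bar A=\overline{\delta A}$. Apply Lemma \ref{lem:recip} to $z_n$, $\bar z_{n-\ell}$ and $\bar a$ at the times $T$, $0$ and $t$. Multiply by $e^{-it\omega_{n,\ell}}$ and integrate over $[0,T]$. With $\psi'_n=\widetilde{\delta a}(\omega_{n,\ell})$, the result is
\[
(\lambda_n-\lambda_{n-\ell})\cT_n=\lambda_n\E_\rho[\xi_n(T)\bar z_{n-\ell}\bar\psi_n]-\lambda_{n-\ell}\E_\rho[z_n(T)\bar\xi_{n-\ell}\bar\psi_n]+i\E_\rho[z_n(T)\bar z_{n-\ell}\overline{\psi'_n}].
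\]
For $n\in\Lambda$, convexity gives
\[
\lambda_n-\lambda_{n-\ell}\ge(2s+1)\jb{n-\ell}^{2s}\omega_{n,\ell}\gtrsim N^{2s}.
\]
Divide by this factor, sum over $\Lambda$, and use Cauchy--Schwarz in $n$. The polynomial $a$ is bounded on the support of $\rho$. So \eqref{sieve}, applied once to $z(0)$ and once to $z(T)$, together with \eqref{basic}, gives
\begin{align*}
\sum_{n\in\Lambda}|\cT_n|\lesssim{}&N(N^3T)^{1/2}\,\E_\rho\big[\|\xi(T)\|_{\ell^2(\cA)}Y(0)^{1/2}+\|\xi(0)\|_{\ell^2(\cA)}Y(T)^{1/2}\big]\\
&+N^{3+2\eta-2s}\int_0^T\E_\rho\big[|(\delta a)(t)|\,\cM(0)\cM(T)\big]\dd t .
\end{align*}
Under $\rho$, both $Y$ and $\cM$ have all moments. By H\"older's inequality and invariance,
\[
\sum_{n\in\Lambda}|\cT_n|\lesssim N^3\|\xi\|_{L^p(\rho;\ell^2(\cA))}+N^{4+2\eta-2s}.
\]
The norm of $\xi$ on $\cA$ tends to zero as $N\to\infty$, by dominated convergence. \qed

\section{Generic covariances}\label{sec:generic}
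In this section $\theta\in X$ and $\mu=\mu_{s,\theta}$.

\subsection{Energy estimate and quasi-invariance}
We prove Theorem \ref{thm:generic}(i). Let $\Phi_K$ be the flow of
\[
\partial_t^2u+J^2u+\pi_KF(\pi_Ku)=0 .
\]
It rotates each $z_n$ with $|n|>K$. On the remaining coordinates it is a global Hamiltonian flow, which preserves Lebesgue measure. The density of $\mu$ in those coordinates is proportional to $e^{-Q_K}$, where
\[
Q_K=\frac12\sum_{|n|\le K}\mathsf w_n\big(\jb n^2|\widehat u_n|^2+|\widehat v_n|^2\big),\qquad\mathsf w_n=e^{-\theta_n}\jb n^{2s}.
\]
In the following computation, $u,v$ stand for $\pi_Ku,\pi_Kv$, and $V=F'(\pi_Ku)$. Along $\Phi_K$,
\[
\partial_tQ_K=-\sum_n\mathsf w_n\overline{\widehat v_n}\,\widehat{F(u)}_n .
\]

Let $T_Vu$ be Bony's paraproduct, with $n$-th Fourier coefficient $\sum_{n'}\tau(n-n',n')V_{n-n'}\widehat u_{n'}$. The symbol $\tau(\ell,n')$ is real, even and bounded. It vanishes unless $|\ell|\le\frac89|n'|$, and equals one when $\jb\ell$ is less than a small multiple of $|n'|$. The paralinearization theorem \cite[Theorem 2.92]{BCD}, whose proof applies equally on the torus, gives
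\[
\|F(u)-T_Vu\|_{H^{\sigma+2+2\eta}}\le C(\|u\|_{L^\infty})\big(1+\|u\|_{C^{2+2\eta}}\big)\|u\|_{H^\sigma}.
\]
Let $B_L$ be the open ball of radius $L$ in $\vec H^\sigma$. Since $(\sigma+2+2\eta)+(\sigma-1)=2s$, the contribution $\mathcal E_K$ of this remainder to $\partial_tQ_K$ is at most $C_L(1+\|u\|_{C^{2+2\eta}})$ on $B_L$. As $2+2\eta<s-\frac12$, this Gaussian H\"older norm is $O(\sqrt q)$ in $L^q(\mu)$, uniformly in $K$.

Split the kernel $\mathsf w_n\tau(n-n',n')$ into its symmetric and antisymmetric parts $A^+$ and $A^-$. With $\ell=n-n'$, both are supported where $\jb\ell\lesssim\jb n\sim\jb{n'}$, and
\[
|A^+(n,n')|\lesssim\jb n^{2s},\qquad|A^-(n,n')|\lesssim\jb n^{2s}\Big(\frac{\jb\ell}{\jb n}+|\theta_n|+|\theta_{n'}|\Big).
\]
Define
\begin{gather*}
C_\ell=\sum_nA^+(n,n-\ell)\big(\overline{\widehat u_n}\widehat u_{n-\ell}-\E_\mu[\overline{\widehat u_n}\widehat u_{n-\ell}]\big),\qquad D_\ell=\sum_nA^-(n,n-\ell)\overline{\widehat v_n}\widehat u_{n-\ell},\\
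\mathcal R_K=\frac12\sum_\ell V_\ell C_\ell .
\end{gather*}
By the symmetry of $A^+$, and since $\partial_tu=v$,
\[
\mathcal D_K:=\partial_t(Q_K+\mathcal R_K)=\frac12\sum_\ell(\partial_tV_\ell)C_\ell-\sum_\ell V_\ell D_\ell+\mathcal E_K .
\]
The variances of these second order chaoses satisfy
\[
\E_\mu|C_\ell|^2\lesssim\sum_{\jb n\gtrsim\jb\ell}\jb n^{-4}\lesssim\jb\ell^{-1},\qquad\E_\mu|D_\ell|^2\lesssim\jb\ell+\|\theta\|_X^2 .
\]
On $B_L$, the norms $\|V\|_{H^\sigma}$ and $\|\partial_tV\|_{H^{\sigma-1}}$ are bounded. Also $\sum_\ell\jb\ell^{1-2\sigma}<\infty$. Cauchy--Schwarz as in \eqref{CS} and hypercontractivity therefore give
\[
\sup_K\|\mathbf 1_{B_L}\mathcal D_K\|_{L^q(\mu)}\le C_Lq,\qquad q\ge2 .
\]
The part of $\mathcal R_K$ with $|n|\le n_0$ is bounded on $B_L$. By the same argument, the rest has norm at most $C_Ln_0^{-1/2}q$ in $L^q(B_L,\mu)$. Taking $n_0$ large, we obtain
\begin{equation}\label{expR}
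\sup_K\int_{B_L}e^{2|\mathcal R_K|}\dd\mu<\infty .
\end{equation}

We conclude as in \cite{T,STX}. By the local theory in the algebra $H^\sigma$, there are $L'$ and $t_L>0$ such that, for $|t|\le t_L$, the flows $\Phi_K(t)$ and $\Phi(t)$ map $B_L$ into $B_{L'}$, and $\Phi_K(t)\to\Phi(t)$ pointwise on $B_{L'}$. Let $\rho_K=e^{-\mathcal R_K}\mu$. For a Borel set $O\subset B_L$, put $y(t)=\rho_K(\Phi_K(t)O)$. Liouville's theorem and H\"older's inequality give
\[
|y'(t)|\le\int_{\Phi_K(t)O}|\mathcal D_K|\dd\rho_K\le Cq\,y(t)^{1-1/q},\qquad\text{so}\qquad y(t)\le\big(y(0)^{1/q}+C|t|\big)^q .
\]
Decrease $t_L$ so that $Ct_L\le\frac12$. Then $y(0)\le4^{-q}$ implies $y(t)\le(3/4)^q$. With \eqref{expR} and Cauchy--Schwarz, this shows that $\mu(\Phi_K(t)O)\to0$ as $\mu(O)\to0$, uniformly in $K$.

Let $A\subset B_L$ be a null set, and let $O\subset B_L$ be an open set containing it. Each point of $\Phi(t)A$ lies in $\Phi_K(t)O$ for all large $K$. Hence $\mu(\Phi(t)A)\le\liminf_K\mu(\Phi_K(t)O)$, and outer regularity gives $\mu(\Phi(t)A)=0$. By Lemma \ref{lem:flow}, any time can be reached from $B_L$ in finitely many such steps. \qed

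\subsection{Absence of invariant densities}
Put $\varepsilon_N=(\log N)^{-1/4}$ and
\begin{gather*}
\mathcal U_N=\big\{\theta\in X:\ |\theta_n-(-1)^{n_1}\varepsilon_NN^{-1/2}|<1/N\ \text{ for }N/2\le|n|\le4N\big\},\\
\mathcal G=\bigcap_{M\ge2}\bigcup_{N\ge M}\mathcal U_N .
\end{gather*}
Each $\mathcal U_N$ is open. Replacing a given $\theta$ by $(-1)^{n_1}\varepsilon_NN^{-1/2}$ on the annulus $N/2\le|n|\le4N$ changes it by $o(1)$ in $X$ as $N\to\infty$. So $\mathcal G$ is a dense $G_\delta$ by Baire's theorem. An explicit element is obtained from $\theta=0$ by making this replacement for $N=2^{j^3}$, $j\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:generic}(ii)]
Let $\theta\in\mathcal G$, and suppose that $\rho\ll\mu$ is an invariant probability measure. After conditioning on $\{E\le R\}$, we may assume that it has bounded energy. Take $\ell,\alpha,c_0$ from Proposition \ref{prop:spec}. Let $N\to\infty$ through values with $\theta\in\mathcal U_N$, and let $T=c\log N$.

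The symbols $O_P$ and $o_P$ refer to bounds in $\rho$-probability. By absolute continuity, a bound in $\mu$-probability implies the same bound under $\rho$. By Lemma \ref{lem:flow} we may fix $c>0$ so small that, with probability tending to one, $\cM(t)\le N^{\eta/20}$ for $|t|\le T$, and so that the factor $e^{CT}$ in that lemma is at most $N^\eta$.

Put $\psi_n=\widetilde V_\ell(\omega_{n,\ell})$ and $y_n(t)=e^{it\jb n}z_n(t)$. Consider
\[
\cF(t)=N^{-3/2}\sum_{n\in\Lambda}(-1)^{n_1}\bar\psi_n\,y_n(t)\overline{y_{n-\ell}(t)} .
\]

\emph{Step 1: $\cF(0)$ and $\cF(T)$ are $O_P(T^{1/2})$.}
Let $V^\flat$ be the potential of the solution with datum $\pi_{N/2}\vec u$, and define $\psi^\flat_n$ and $\cF^\flat(0)$ using $V^\flat$ in place of $V$. By Lemma \ref{lem:flow},
\[
\sup_{|t|\le T}|V_\ell-V_\ell^\flat|=O_P(N^{1-\sigma+\eta}).
\]
Writing $\psi_n-\psi_n^\flat$ as a time integral and using \eqref{chaos}, we get $\cF(0)-\cF^\flat(0)=o_P(1)$.

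The coefficients $\psi_n^\flat$ depend only on $(z_m)_{|m|\le N/2}$. Under $\mu$, these variables are independent of the modes in $\Lambda\cup(\Lambda-\ell)$. Conditionally on them, \eqref{sieve0} shows that the second moment of $\cF^\flat(0)$ is $\lesssim N^{-3}\sum_\Lambda|\psi^\flat_n|^2\lesssim T$ on the event $\|\pi_{N/2}\vec u\|_{\vec H^1}\le C(R)$. This event has full $\rho$-measure, so $\cF(0)=O_P(T^{1/2})$.

Next, $e^{-iT\omega_{n,\ell}}\psi_n=\int_{-T}^0V_\ell(T+t)e^{it\omega_{n,\ell}}\dd t$. Thus $\cF(T)$ is a function of $\Phi(T)\vec u$ of the same form as $\cF(0)$, with $[0,T]$ replaced by $[-T,0]$. Invariance and the same argument give $\cF(T)=O_P(T^{1/2})$.

\emph{Step 2: the increment of $\cF$.}
Let $y^1=y^1(T)$ be given by \eqref{y1}, now with the term $j=0$ included. Integrating the equation of Lemma \ref{lem:high} and using \eqref{basic}, we first obtain $\|e^{itJ}\zeta(t)-\chi z\|\le N^{1/2+2\eta}$ on $[0,T]$. Inserting this into Duhamel's formula gives
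\[
\chi y(T)=\chi z+y^1+e,\qquad\|y^1\|\le N^{\frac12+2\eta},\qquad\|e\|\le N^{-\eta/2},
\]
with probability tending to one. Since $|\psi_n|\lesssim T$ and $\|z\|_{\ell^2(\cA)}=O_P(N^{3/2})$,
\[
\cF(T)-\cF(0)=N^{-3/2}\sum_{n\in\Lambda}(-1)^{n_1}\bar\psi_n\big(y_n^1\bar z_{n-\ell}+z_n\overline{y^1_{n-\ell}}\big)+o_P(1).
\]
Write the right side as a double time integral, and replace each product of a $z$ and a $\bar z$ by its $\mu$-mean. By \eqref{chaos} and \eqref{CS}, the error is $O_P(T^2N^{-1+\eta})$. Only $j=\ell$ survives in the first term, and only $j=-\ell$ in the second. Since $V_{-\ell}=\overline{V_\ell}$ and $\omega_{n-\ell,-\ell}=-\omega_{n,\ell}$, we find
\[
\cF(T)-\cF(0)=\frac i2N^{-3/2}\sum_{n\in\Lambda}\gamma_n\gamma_{n-\ell}|\psi_n|^2(-1)^{n_1}\big(e^{\theta_n}-e^{\theta_{n-\ell}}\big)+o_P(1).
\]
As $\ell_1$ is odd and $\theta\in\mathcal U_N$, we have $(-1)^{n_1}(e^{\theta_n}-e^{\theta_{n-\ell}})\ge\varepsilon_NN^{-1/2}$ on $\Lambda$. Therefore
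\[
\operatorname{Im}\big(\cF(T)-\cF(0)\big)\ge\tfrac16\varepsilon_N\mathcal S+o_P(1),\qquad\mathcal S=N^{-3}\sum_{n\in\Lambda}|\psi_n|^2 .
\]

\emph{Step 3: conclusion.}
By \eqref{sieve0}, $\mathcal S\le CT$ almost surely. By Proposition \ref{prop:spec}, $\E_\rho\mathcal S\ge c_0T$. So $\mathcal S\ge c_0T/2$ with probability at least $c_0/(2C)$. Since $\varepsilon_NT/T^{1/2}\to\infty$, Step 2 contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $f_t$ be the density of $\Phi(t)_*\mu$ with respect to $\mu$. The operators $U_tg=f_t^{1/2}\,g\circ\Phi(-t)$ form a measurable, hence strongly continuous, unitary group on $L^2(\mu)$. A fixed vector $g$ would give an invariant measure $|g|^2\mu$, so there is no nonzero one. By the mean ergodic theorem, the time averages of $\langle U_t1,1\rangle=\int f_t^{1/2}\dd\mu$ tend to zero. Finally,
\[
1-\|\Phi(t)_*\mu-\mu\|_{TV}=\int\min(f_t,1)\dd\mu\le\int f_t^{1/2}\dd\mu.\qedhere
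\]
\end{proof}

\appendix
\section{Exponential bounds for the flow}\label{app}
We recall the proof of Lemma \ref{lem:flow}; compare \cite[Appendix A]{STX}. Local existence and smooth dependence on the data follow from the algebra property of $H^\sigma$. If $E\le R$, then on every time interval $I$ of length one,
\[
\|u\|_{L^k(I;L^{2k})}\le C(R).
\]
For $k=3$ this is Sobolev's inequality. For $k=5$ it follows from the global space-time bound on $\R^3$ in terms of the energy \cite{BG,Tao}, by finite speed of propagation.

On intervals of length at most one, with initial time $t_0$, we have the Strichartz estimate
\[
\|(w,\partial_tw)\|_{L^\infty\vec H^1}+\|w\|_{L^kL^{2k}}\lesssim\|(w,\partial_tw)(t_0)\|_{\vec H^1}+\|(\partial_t^2-\Delta)w\|_{L^1L^2}.
\]
Apply it to $w=J^{\sigma-1}u$, to a solution $w$ of the linearized equation, or to the difference $w=u-u'$ of two solutions. In each case, H\"older's inequality or the fractional Leibniz rule bounds the last term by
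\[
C\big(\|u\|_{L^kL^{2k}}+\|u'\|_{L^kL^{2k}}\big)^{k-1}\|w\|_{L^kL^{2k}},
\]
where $u'=0$ in the first two cases. Divide $I$ into $C(R)$ subintervals on which the prefactor is small. On each of them the norm of $w$ grows by at most a fixed factor, and iteration gives the three bounds.

\end{document}
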